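\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip \medskipamount

\newcommand\calA{{\mathcal A}}
\newcommand\calB{{\mathcal B}}
\newcommand\calF{{\mathcal F}}
\newcommand\calL{{\mathcal L}}
\newcommand\calM{{\mathcal M}}
\newcommand\calP{{\mathcal P}}
\newcommand\Complex{{\mathbb C}}
\newcommand\der{\partial}
\newcommand\vir{{\mathfrak v}}
\newcommand\rat{{\mathfrak r}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Virasoro constraints of the dispersionless mKP hierarchy]
{On the Virasoro constraints\\
of the dispersionless modified KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
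Solutions of the dispersionless modified KP hierarchy with two independent
Virasoro constraints are classified. All of them come from hodograph
equations for a rational function. The Lie algebra of constraints of any
solution has dimension $0$, $1$, $2$, $3$ or $\infty$. Takebe's problem on
twistor data and Virasoro constraints for the $M$-reduction is answered.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The {\em dispersionless $N$-modified KP hierarchy} (dmKP hierarchy) of
Takebe \cite{take} extends the dispersionless KP hierarchy by a variable
$s$, whose flow is generated by the logarithm of a polynomial $\calP$ of
degree $N$. The central result of \cite{take}, Proposition 3.1, is a
sufficient condition for a canonical pair $(f,g)$, the twistor data, to
yield a solution. Two problems are left open at the end of that paper: to
find twistor data with $f=k^M$ for the $M$-reduction, in which the $M$-th
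power of the Lax function $\calL$ is a polynomial in $k$, and to analyse the
Virasoro constraints of such solutions.

Many solutions with constraints have been constructed. The closest work to
ours is that of Krichever \cite{kri:92}, \cite{kri:94}, who solved hodograph
equations on algebraic orbits and derived Virasoro constraints for the
solutions. Its twistor form is due to Takasaki and Takebe \cite{tt:92},
\cite{tt:95}, and it was developed in \cite{ak}, \cite{mm}, \cite{mmm}. Teo
\cite{teo} studied twistor data and $w_{1+\infty}$-symmetries for a coupled
version of the dmKP hierarchy; see also \cite{take-teo}. With dispersion,
constraints lacking the lowest Virasoro generator are known for the modified
KdV hierarchy \cite{hmpn} and for $\tau$ functions of Br\'ezin--Gross--Witten
type \cite{ale:bgw}, \cite{lwz}, \cite{yz}. Alexandrov \cite{ale:kp} found
$\mathfrak{sl}_2$ constraints for the Kontsevich--Penner model and showed
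that two of them single it out among KP $\tau$ functions. Plaza Mart\'{\i}n
and Tejero Prieto \cite{pt} showed that certain representations of half the
Virasoro algebra determine KdV $\tau$ functions. In these works a reduction,
or the form of the constraints, is prescribed.

Here we take an arbitrary solution and ask which constraints it can have.
The main result, Theorem~\ref{thm:main}, is a converse of Krichever's
construction. Any two linearly independent Virasoro constraints force some
function $\lambda$ of $\calL$ to be rational in $k$, and force the solution,
including $\calP$, to be given by hodograph equations. No genericity,
homogeneity or commutation relation is assumed. One constraint does not
suffice in general, but it does for an $M$-reduced solution. We deduce that
the Lie algebra of constraints has dimension $0$, $1$, $2$, $3$ or $\infty$,
and we determine the solutions in the last two cases. The case $N=0$ is the
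dispersionless KP hierarchy, and to our knowledge these results are new there
too.

Takebe's first problem turns out to have a negative answer as posed. Twistor
data with $f=k^M$ exist only if $M$ divides $N$ and $\calL$ does not depend
on $s$. They have to be replaced by pairs with $\{f,g\}=\alpha(f)$, where
$\alpha$ is a polynomial. For $M\geq2$ such pairs exist for every $N$ and
every non-constant $\alpha$, and our classification covers all reduced
solutions with a Virasoro constraint.

We begin by recalling the hierarchy and defining the constraints.
Section~\ref{sec:hodograph} adapts the hodograph construction to the
$s$-flow. The converse is proved in Section~\ref{sec:converse}, and the Lie
algebras are determined in Section~\ref{sec:algebra}. We return to the
twistor construction in Section~\ref{sec:twistor}.

\section{Dispersionless mKP hierarchy: Review and Virasoro constraints}

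Fix integers $N\geq0$ and $\ell\geq2$. We keep the variables $t_0=s$,
$t_1=x$, $t_2,\dots,t_\ell$ and set the other times to zero. Functions of
these variables are taken from an algebraically closed field $K$ with
commuting derivations $\der_n=\der/\der t_n$, whose field of constants is
$\Complex$. One may take the algebraic closure of the fraction field of the
formal power series at a point, which covers formal and holomorphic
solutions. The elements killed by $\der_1,\dots,\der_\ell$ form an
algebraically closed subfield $F$, the functions of $s$.

The unknowns are the following series and polynomial with coefficients in $K$:
\begin{equation}
\begin{split}
 \calL&=k+\sum_{n\geq2}u_nk^{1-n},\qquad
 \calP=k^N+p_{N-1}k^{N-1}+\dots+p_0,\\
 \calM&=\sum_{n=1}^{\ell}nt_n\calL^{n-1}+Ns\calL^{-1}
        +\sum_{n\geq1}v_n\calL^{-n-1}.
\end{split}
\label{forms}
\end{equation}
Put $\calB_0=\log\calP$, of which only derivatives occur, and
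$\calB_n=(\calL^n)_{\geq0}$ for $n\geq1$. With $\{G,H\}=G_kH_x-G_xH_k$, the
dmKP hierarchy of \cite{take} reads
\begin{equation}
\begin{gathered}
 \der_n\calL=\{\calB_n,\calL\},\qquad \der_n\calM=\{\calB_n,\calM\},\qquad
 \{\calL,\calM\}=1,\\
 \der_n\calB_0-\der_0\calB_n+\{\calB_0,\calB_n\}=0
 \qquad(0\leq n\leq\ell).
\end{gathered}
\label{dmkp}
\end{equation}

The symbol $d$ always denotes the differential in $k$ alone. Let
$D_n=\der_n-(\der_n\calL/\calL_k)\der_k$ be the derivative at fixed $\calL$.
It differentiates the coefficients of a series in $\calL^{-1}$, and we put
$D_n(G\,d\calL)=(D_nG)\,d\calL$. The next lemma is essentially contained in
\cite{tt:92} and in \S2.3 of \cite{teo}.

\begin{lem}
\label{lem:D}
For $\calL,\calM,\calP$ of the form \eqref{forms}, the system \eqref{dmkp} is
equivalent to
\begin{equation}
 D_n(\calM\,d\calL)=d\calB_n\qquad(0\leq n\leq\ell).
\label{DM}
\end{equation}
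These equations imply $D_i\calB_n=D_n\calB_i$ for $0\leq i,n\leq\ell$.
\end{lem}

\begin{proof}
By \eqref{DM}, $D_i\calB_n-D_n\calB_i$ does not depend on $k$. It is
$O(\calL^{-1})$, hence zero. Next, we have $\{\calL,G\}=\calL_kD_1G$. Thus
$\{\calL,\calM\}=1$ is \eqref{DM} for $n=1$, and the Lax equations for
$\calL$ say $D_1\calB_n=D_n\calB_1$. When the latter hold,
\[
 \der_nG-\{\calB_n,G\}=D_nG-\frac{d\calB_n}{d\calL}\{\calL,G\}.
\]
Taking $G=\calM$ and $G=\calB_0$ turns the remaining equations of
\eqref{dmkp} into \eqref{DM} and $D_n\calB_0=D_0\calB_n$.
\end{proof}

Fix a solution and put $\calF=F((z^{-1}))$. For $a,b\in\calF$ consider
\begin{equation}
 X=a(\calL)\calM+b(\calL).
\label{X}
\end{equation}
We call $X$ a {\em Virasoro constraint} if $X\in K[k]$, and a {\em rational
constraint} if $X\in K(k)$. Let $\vir\subset\rat$ be the spaces of vector
fields $a(z)\der_z$ that occur in Virasoro and in rational constraints
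respectively. Dimensions are always taken over $F$. Both spaces are Lie
algebras, because
\begin{equation}
 \{X_1,X_2\}=(a_1'a_2-a_1a_2')(\calL)\,\calM+(b_1'a_2-a_1b_2')(\calL).
\label{bracket}
\end{equation}
We also need the field
\[
 \calA=\{\psi\in\calF\mid\psi(\calL)\in K(k)\}.
\]
An $M$-reduced solution has $z^M\in\calA$. We shall often identify
$\psi\in\calF$ with $\psi(\calL)$.

\begin{rem}
This definition agrees with the usual one for the $\tau$ function (cf.\
\cite{tt:92}). Consider a formal solution with all the times present, and let
$a,b$ have coefficients in $\Complex[[s]]$. Write $\calM=J(\calL)$, so that
the coefficients $v_n=\der\log\tau/\der t_n$ enter $J(z)$. The dispersionless
Virasoro constraint on $\tau$ requires that
\[
 \Res\bigl(\tfrac12a(z)J(z)^2+b(z)J(z)\bigr)dz
\]
depend on $s$ only, where $\Res$ takes the coefficient of $z^{-1}dz$. By
\eqref{DM} its $t_n$-derivative is $\Res X\,d\calB_n$, and these vanish for
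all $n\geq1$ exactly when $X_{<0}=0$. Moreover
$\der_nX_{<0}=\{\calB_n,X_{<0}\}_{<0}$ for $n\geq1$. Hence $X_{<0}$ vanishes
identically once it vanishes at $t_{\ell+1}=t_{\ell+2}=\dots=0$, and
truncating the times neither creates nor destroys such constraints.
\end{rem}

\section{Hodograph construction of solutions}
\label{sec:hodograph}

Let $\varphi(z)=z^M+\varphi_1z^{M-1}+\cdots\in\Complex((z^{-1}))$ with
$M\geq1$. Let $\lambda\in K(k)$ have the expansion
\begin{equation}
 \lambda=k^M+\varphi_1k^{M-1}+O(k^{M-2})
\label{lambda}
\end{equation}
at infinity. Then $\varphi(\calL)=\lambda$ determines a series $\calL$ of the
form \eqref{forms}, and $D_n=\der_n-(\der_n\lambda/\lambda_k)\der_k$
preserves $K(k)$.

Let $q\in K$ be a point at which $\lambda$ has ramification index $e_q$. If
$r=\lambda(q)$ is finite, take $\zeta_q=(\lambda-r)^{1/e_q}$ as a local
parameter. Since $D_n\lambda=0$, for $G=\sum g_j\zeta_q^j$ we have
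\begin{equation}
 D_nG=\sum_j(\der_ng_j)\zeta_q^j-(\der_nr)\frac{dG}{d\lambda}.
\label{local}
\end{equation}
If $q$ is a pole of $\lambda$, take $\zeta_q=\lambda^{-1/e_q}$. Then
\eqref{local} holds without the last term.

\begin{lem}
\label{lem:crit}
Suppose that $y\in K(k)$ satisfies $D_ny=d\calB_n/d\lambda$ for $n=1,2$, and
is regular at a critical point $q$ of $\lambda$ with finite value $r$. Then
$\der_1r\neq0$, $e_q=2$ and $\der_2r=2q\,\der_1r$.
\end{lem}

\begin{proof}
By \eqref{local}, $d\calB_n/d\lambda+(\der_nr)\,dy/d\lambda$ is regular at
$q$. As $d\calB_1/d\lambda=1/\lambda_k$ has a pole, $\der_1r\neq0$. As
$d\calB_2/d\lambda=2k/\lambda_k$, eliminating $dy/d\lambda$ shows that
$(2k\,\der_1r-\der_2r)/\lambda_k$ is regular at $q$.
\end{proof}

Choose a finite set $C\subset\Complex$, and call $q\in K$ {\em marked} if
$\lambda(q)\in C\cup\{\infty\}$. Choose further
\begin{itemize}
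\item a polynomial $V_\infty\in z\Complex[z]$ and a monic polynomial
 $\Delta\in F[\lambda]$;
\item for each marked point $q$, a polynomial $V_q\in z\Complex[z]$, a number
 $\rho_q\in\Complex$ and an integer $n_q\geq0$.
\end{itemize}
We require $n_q\geq e_q\deg\Delta$ at the finite poles of $\lambda$, and
$N=M\deg\Delta+\sum_qn_q$. Put $\theta_q=\rho_q+n_qs$, $\rho=\sum_q\rho_q$,
and
\begin{gather}
 \calP=\Delta(\lambda)\calP_0,\qquad \calP_0=\prod_q(k-q)^{n_q},
\label{P}\\
 S=\sum_{n=1}^{\ell}t_n\calB_n+V_\infty(\calL)_{\geq0}
   +\sum_q\Bigl(V_q(\zeta_q^{-1})_q+\theta_q\log(k-q)\Bigr),
\label{S}
\end{gather}
where $(\cdot)_q$ is the polar part at $k=q$. Then $\calP$ is a monic
polynomial of degree $N$. The {\em hodograph equations} are the conditions
\begin{equation}
 y:=dS/d\lambda\ \text{ is regular at every unmarked point of }K.
\label{hodograph}
\end{equation}
At a simple critical point of $\lambda$ this means $S_k=0$. Finally, let
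$h\in\calF$ satisfy
\begin{equation}
 \der_0h=\der_z\log\Delta(\varphi(z)),\qquad
 h=M(\deg\Delta)\,s\,z^{-1}+O(z^{-2}).
\label{h}
\end{equation}
Such an $h$ exists, for instance, if $\Delta$ has power series coefficients.

The following is Krichever's argument \cite{kri:94}, with the fibres over $C$
and the polynomial $\calP$ added.

\begin{prop}
\label{prop:hodograph}
If \eqref{hodograph} holds, then $\calL$, $\calP$ and
\begin{equation}
 \calM=\frac{dS}{d\calL}-V_\infty'(\calL)-\rho\calL^{-1}+h(\calL)
\label{M}
\end{equation}
solve the dmKP hierarchy.
\end{prop}

\begin{proof}
At infinity,
\[
 \frac{dS}{d\calL}=\sum_{n\geq1}nt_n\calL^{n-1}+V'_\infty(\calL)
 +\Bigl(\sum_q\theta_q\Bigr)\calL^{-1}+O(\calL^{-2}),
\]
so $\calM$ has the form \eqref{forms}. We claim that
\begin{equation}
 D_n\,dS=d\calB_n\quad(n\geq1),\qquad D_0\,dS=d\log\calP_0.
\label{DS}
\end{equation}
At an unmarked point $y$ is regular, so $(D_ny)\,d\lambda$ is regular by
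\eqref{local}. At a marked point $D_n$ differentiates the coefficients in
$\zeta_q$, and the polar part of $dS$ is
$dV_q(\zeta_q^{-1})+\theta_q\,d\zeta_q/\zeta_q$. Hence the two sides of each
equation have the same polar parts at all finite points. Their difference has
at most a simple pole at infinity, so it is zero. Now \eqref{DS} and
\eqref{h} give \eqref{DM}.
\end{proof}

We call these solutions {\em algebraic}. The series $\varphi$ is only a change
of the spectral parameter, and $\Delta$ and $h$ do not enter
\eqref{hodograph}. The other data are finitely many numbers.

By Lemma~\ref{lem:crit}, the unmarked critical points of an algebraic solution
are simple and have distinct values. Subject to this, $\lambda$ may start
anywhere.

\begin{prop}
\label{prop:exist}
Let $\lambda^0\in\Complex(k)$ have the form \eqref{lambda}. Suppose that its
unmarked critical points $k_1,\dots,k_\nu$ are simple and have distinct
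values. For any $V_q,\rho_q,n_q$ there is a $V_\infty$ such that
\eqref{hodograph} has a solution $\lambda$, holomorphic near
$t_0=\dots=t_\ell=0$ and equal to $\lambda^0$ there, with the same
ramification over $C\cup\{\infty\}$.
\end{prop}

\begin{proof}
By Riemann's existence theorem, the functions of the form \eqref{lambda} near
$\lambda^0$ with the same ramification over $C\cup\{\infty\}$ form a complex
manifold with coordinates $r_i=\lambda(k_i)$ (cf.\ Lecture 5 of \cite{dub}).
Expand $y=\sum_{j\geq-1}y_{i,j}(\lambda-r_i)^{j/2}$ at $k_i$. We must solve
$y_{i,-1}=0$ for $i=1,\dots,\nu$. Up to a constant, $V_\infty(\calL)_{\geq0}$
is an arbitrary polynomial, so we can arrange that $y_{i,-1}=0$ and
$y_{i,1}\neq0$ at the initial point.

Differentiate $dS=y\,d\lambda$ in $r_j$ at fixed $\lambda$. As in the previous
proof, the result has no finite pole at the initial point and at most a simple
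pole at infinity, so it vanishes there. The coefficient of
$(\lambda-r_i)^{-1/2}$ in \eqref{local} then gives
$\der y_{i,-1}/\der r_j=\frac12\delta_{ij}y_{i,1}$. The implicit function
theorem applies.
\end{proof}

\section{Solutions with two constraints}
\label{sec:converse}

We now state the main result.

\begin{thm}
\label{thm:main}
For a solution of the dmKP hierarchy the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim\rat\geq2$;
\item[(b)] $\calA\neq F$ and $\rat\neq0$;
\item[(c)] the solution is algebraic.
\end{enumerate}
In this case $\lambda$ in Section~\ref{sec:hodograph} can be taken to generate
$\calA$. In particular, a solution is algebraic if $\dim\vir\geq2$, or if it
is $M$-reduced and $\vir\neq0$.
\end{thm}

The first step is to produce a reduction from the constraints. The second half
of its proof rests on the classical fact that the rulings of a surface are
asymptotic directions.

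\begin{prop}
\label{prop:rational}
If $\calA=F$, then $\dim\rat\leq1$.
\end{prop}

\begin{proof}
We first show that $\rat$ has no two-dimensional subalgebra. Commuting vector
fields are proportional, so such a subalgebra has a basis with
$[a_1\der_z,a_2\der_z]=a_1\der_z$. Then $\xi=a_2/a_1$ satisfies $a_1\xi'=1$.
Let $X_1$ and $X_2=\xi X_1+b$, with $b\in\calF$, be corresponding rational
constraints. By \eqref{bracket},
\[
 \{X_2,X_1\}-X_1=db/d\xi .
\]
So $db/d\xi\in\calA=F$, that is, $b=c\xi+c_0$ with $c,c_0\in F$. Then
$\xi=(X_2-c_0)/(X_1+c)$ lies in $\calA$, although it is not in $F$. This is a
contradiction.

A Lie algebra over $F$ of finite dimension at least two has a two-dimensional
subalgebra: take any non-zero element and an eigenvector of its adjoint action
on the quotient by that element. It therefore remains to exclude
$\dim\rat\geq4$.

Let $X_1,\dots,X_4$ be rational constraints with linearly independent
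$a_1,\dots,a_4$. The derivation $\{\calL,\cdot\}$ kills $\calF$ and sends
$\calM$ to $1$, so $\calM$ is transcendental over $\calF$. The field
$E=\calF(\calM)\cap K(k)$ is closed under the Poisson bracket, and
$\{X_1,X_2\}\neq0$ by \eqref{bracket}. Hence $E$ is preserved by the commuting
derivations
\[
 \frac{\der}{\der X_1}=\frac{\{\,\cdot\,,X_2\}}{\{X_1,X_2\}},\qquad
 \frac{\der}{\der X_2}=\frac{\{X_1,\,\cdot\,\}}{\{X_1,X_2\}}.
\]
The ratio $\xi=a_1/a_2$ is not in $F=\calA$, so it is not in $E$. Use $\xi$
and $W=X_2$ as coordinates on $\calF(\calM)=\calF(W)$, and from now on let a
prime denote $d/d\xi$. Then
\[
 X_1=\xi W+\beta,\qquad X_j=\alpha_jW+\gamma_j\quad(j=3,4),
\]
with $\beta,\gamma_j\in\calF$ and $\alpha_j=a_j/a_2$. Linear independence
gives $\alpha_j''\neq0$. With $\omega=W+\beta'$ we have
\[
 \frac{\der}{\der X_1}=\omega^{-1}\der_\xi,\qquad
 \der_W=\frac{\der}{\der X_2}+\xi\frac{\der}{\der X_1}.
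\]

Fix $j\in\{3,4\}$, put $\Phi=X_j$, and denote its derivatives in $X_1,X_2$ by
subscripts. With $\kappa_j=\gamma_j'-\alpha_j'\beta'$ we find
$\Phi_1=\alpha_j'+\kappa_j/\omega$, and so
\begin{equation}
 \Phi_{11}=\frac{\alpha_j''\omega^2+\kappa_j'\omega-\kappa_j\beta''}{\omega^3}
 \neq0,\qquad
 \Phi_{12}+\xi\Phi_{11}=-\frac{\kappa_j}{\omega^2}.
\label{Phi}
\end{equation}
Here $\kappa_j\neq0$, since otherwise $\xi=-\Phi_{12}/\Phi_{11}\in E$. The
equation $\der_W^2\Phi=0$ reads
\[
 \Phi_{11}\xi^2+2\Phi_{12}\xi+\Phi_{22}=0.
\]
As $\xi\notin E$, this is the minimal equation of $\xi$ over $E$. Hence
$\Phi_{12}/\Phi_{11}$ is the same for $j=3$ and $j=4$. By \eqref{Phi}, so is
\[
 \frac{\alpha_j''}{\kappa_j}\,\omega^2+\frac{\kappa_j'}{\kappa_j}\,\omega
 -\beta''.
\]
Since $\omega$ is transcendental over $\calF$, we may compare coefficients. We
get $\kappa_4=c\kappa_3$ with $c\in F$, and then $\alpha_4''=c\alpha_3''$.
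Thus $a_4-ca_3\in Fa_1+Fa_2$, a contradiction.
\end{proof}

Next we show that a reduction cannot depend on $s$.

\begin{lem}
\label{lem:generator}
If $\calA\neq F$, then $\calA=F(\varphi)$ for a series
$\varphi=z^M+\cdots$ with $M\geq1$, with no constant term, and with
coefficients in $\Complex$.
\end{lem}

\begin{proof}
The fields $\calF$ and $K$ are linearly disjoint over $F$ in
$K((\calL^{-1}))$. For $\psi\in\calA\setminus F$ this gives
$[\calA:F(\psi)]\leq[K(k):K(\psi)]<\infty$. So $\calA$ is the function field
of a curve over $F$, and the function field of that curve over $K$ is a
subfield of $K(k)$. By L\"uroth's theorem its genus is zero. Hence
$\calA=F(\varphi)$. After a M\"obius transformation, $\varphi$ is monic of
positive degree and has no constant term.

Put $\lambda=\varphi(\calL)$. Then
\[
 \der_0\lambda=\{\log\calP,\lambda\}+(\der_0\varphi)(\calL),
\]
so $\der_0\varphi=\gamma(\varphi)$ for a rational function $\gamma$ over $F$.
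Since $\der_0\varphi$ has degree less than $M$, $\gamma$ is regular at
infinity. Let $c\in F$ and $\lambda(q)=c$. At $q$ the function
$\der_0\lambda$ is regular, and $\{\log\calP,\lambda\}$ has at most a simple
pole, with residue
\[
 (\ord_q\calP)(\lambda_x+q_x\lambda_k)(q)=(\ord_q\calP)\,\der_1c=0.
\]
So $\gamma$ has no pole at all, and $\der_0\varphi\in F$. As $\varphi$ has no
constant term, $\der_0\varphi=0$.
\end{proof}

Whenever $\calA\neq F$, we write $\lambda=\varphi(\calL)$ for this generator
and $\der_\lambda=\varphi'(z)^{-1}\der_z$, unless other data are specified. If
$\psi(\calL)$ is a polynomial in $k$ for some $\psi\in\calF\setminus F$, then
$\lambda$ is a polynomial in $k$ and $\psi$ is a polynomial in $\varphi$.
Indeed, the poles of $\psi$ as a function of $\lambda$ can have no finite
preimage.

\begin{lem}
\label{lem:field}
Let $\calA\neq F$. Every element of $\rat$ is $\alpha(\lambda)\der_\lambda$
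with $\alpha\in F(\lambda)$. If it lies in $\vir$, then $\alpha$ is a
polynomial, and $\deg\alpha\leq1+1/e_q$ for each finite pole $q$ of $\lambda$.
\end{lem}

\begin{proof}
For $X$ as in \eqref{X} we have $\{\lambda,X\}=(\varphi'a)(\calL)$. If $X$ is
rational, this gives $\varphi'a=\alpha(\varphi)$. If $X$ is a polynomial, the
only finite poles of $\alpha(\lambda)=\lambda_kX_x-\lambda_xX_k$ are the poles
$q$ of $\lambda$, and their orders are at most $e_q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an algebraic solution, $y$ and $\lambda y$ are rational constraints by
\eqref{M}. So (c) implies (a). Proposition~\ref{prop:rational} shows that (a)
implies (b). We assume (b) and recover the data of
Section~\ref{sec:hodograph} in four steps.

{\em Step 1: normalisation.} Dividing a rational constraint with $a\neq0$ by
its $\alpha(\lambda)$, we obtain
\[
 y^*=\calM/\varphi'(\calL)+\beta(\calL)\in K(k),\qquad\beta\in\calF.
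\]
By \eqref{DM}, $D_ny^*=d\calB_n/d\lambda$ for $n\geq1$, and
$D_0y^*=d\calB_0/d\lambda+\der_0\beta$. In particular
$\der_0\beta\in\calA$. We are free to add elements of $F(\lambda)$ to $y^*$.

Let $m=[K(k):K(\lambda)]$, and let $\Tr$ be the trace of this extension. It
commutes with $D_n$ and $d/d\lambda$. For $n\geq1$, $\Tr\calB_n$ is a
polynomial in $\lambda$. The function $D_i\calB_n$ is regular at all poles of
$\lambda$, including $k=\infty$, for every $i\geq0$. So the polynomial
$D_i\Tr\calB_n$ does not depend on $\lambda$, and therefore
$T_n=d\Tr\calB_n/d\lambda$ lies in $\Complex[\lambda]$. The difference
$\Tr y^*-\sum_{n\geq1}t_nT_n$ is killed by $D_1,\dots,D_\ell$, so it lies in
$\calA=F(\lambda)$. We normalise $y^*$ so that this difference is zero.

Then $\Tr y^*$ is a polynomial in $\lambda$ and $\Tr D_0y^*=0$. The latter
determines $\der_0\beta$:
\begin{equation}
 D_0y^*=\frac{d\log\calP}{d\lambda}-R_{\calP},\qquad
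 R_{\calP}:=\frac1m\Tr\frac{d\log\calP}{d\lambda}
 =\frac1m\sum_{\lambda(q)\neq\infty}\frac{\ord_q\calP}{\lambda-\lambda(q)}.
\label{D0y}
\end{equation}

{\em Step 2: the poles of $y^*$.} Let $y^*$ have a pole of order $j\geq1$ at a
point $q$ with finite value $r=\lambda(q)$. If $\der_nr\neq0$ for some
$n\geq0$, then $D_ny^*$ has a pole of order $j+e_q$ by \eqref{local}. But the
formulae of Step 1 bound this order by $e_q$. Hence $r\in\Complex$. Let $C$ be
the finite set of these values, and mark points accordingly. Then $y^*$ is
regular at every unmarked point.

{\em Step 3: the zeros of $\calP$.} Let $q$ be an unmarked zero of $\calP$ and
$r=\lambda(q)$. For $n\geq1$, \eqref{local} gives
\[
 D_n\log\calP=-\frac{\ord_q\calP}{e_q}\,\frac{\der_nr}{\lambda-r}
 +O(\zeta_q^{1-e_q}),\qquad D_0\calB_n=O(\zeta_q^{1-e_q}).
\]
The two left-hand sides are equal by Lemma~\ref{lem:D}, so $r\in F$. By
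Lemma~\ref{lem:crit}, $\lambda$ is unramified over $r$. Then $D_0y^*$ is
regular at every point over $r$, and \eqref{D0y} shows that $\calP$ vanishes
to the same order at all these points. Thus the unmarked zeros of $\calP$ are
exactly those of $\Delta(\lambda)$ for a monic $\Delta\in F[\lambda]$.
Consequently $\calP$ has the form \eqref{P}, where $n_q=\ord_q\calP$ over $C$
and $n_q=\ord_q\calP+e_q\deg\Delta$ at the finite poles of $\lambda$.

{\em Step 4: the polar parts.} The factor $\Delta(\lambda)$ cancels in
\eqref{D0y}, so we may replace $\calP$ by $\calP_0$ there. The function
$R_{\calP_0}$ lies in $\Complex(\lambda)$ and has poles only in $C$. Put
$y=y^*+sR_{\calP_0}$. Then $y$ is regular at the unmarked points, and
\[
 D_n(y\,d\lambda)=d\calB_n\quad(n\geq1),\qquad
 D_0(y\,d\lambda)=d\log\calP_0.
\]
At a marked point $D_n$ differentiates the coefficients in $\zeta_q$. So the
polar part of $y\,d\lambda$ there is
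$dV_q(\zeta_q^{-1})+(\rho_q+n_qs)\,d\zeta_q/\zeta_q$, with constant $V_q$ and
$\rho_q$. In the same way, at infinity,
\[
 y\,d\lambda=d\Bigl(\sum_{n\geq1}t_n\calL^n+V_\infty(\calL)\Bigr)
 +O(\calL^{-1})\,d\calL
\]
with constant $V_\infty$. Define $S$ by \eqref{S}. Then $y\,d\lambda-dS$ has
at most a simple pole at infinity and no other pole, so it is zero. This is
\eqref{hodograph}. Finally, define $h(\calL)$ by \eqref{M}. By \eqref{DM} and
\eqref{DS}, $h$ belongs to $\calF$ and satisfies the first equation of
\eqref{h}. The second follows from \eqref{forms}.
\end{proof}

\begin{rem}
One constraint does not make a solution algebraic. Let $\varepsilon$ be
irrational and put
\[
 \calL=(k-q_1)^\varepsilon(k-q_2)^{1-\varepsilon},\qquad
 q_1=(1-\varepsilon)u,\quad q_2=-\varepsilon u,\qquad \calP=(k-q_1)^N.
\]
The form $d\calL/\calL$ has a single zero, at $k_*=(1-2\varepsilon)u$. Put
\[
 \Omega=\sum_{n\geq1}t_n\,d\calB_n+(1+Ns)\frac{dk}{k-q_1}.
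\]
The condition that $\Omega$ vanish at $k_*$ is a polynomial equation for $u$,
with a non-zero root in $K$. For this root, $X=\calL\,\Omega/d\calL$ is a
polynomial with $X(q_1)=(1+Ns)/\varepsilon$ and $X(q_2)=0$.

The function $D_nX$ is rational. Its only finite pole is at most simple and
lies at $k_*$, and $(D_nX)(q_j)=\der_n(X(q_j))$. Comparing polar parts as in
Proposition~\ref{prop:hodograph}, we get $D_n\Omega=d\calB_n$ for all
$n\geq0$. So $\calM=(X-1)/\calL$ completes a solution, and $z\der_z\in\vir$.

Suppose $\calA\neq F$. By Lemma~\ref{lem:field}, $z\varphi'=\alpha(\varphi)$
for a polynomial $\alpha$, which must have degree one. Then $\varphi=z^M$. But
no $\calL^M$ with $M\geq1$ is rational in $k$. Hence $\calA=F$ and
$\dim\vir=1$.
\end{rem}

\section{The Lie algebra of Virasoro constraints}
\label{sec:algebra}

We can now list the possibilities for $\vir$.

\begin{thm}
\label{thm:algebra}
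\begin{enumerate}
\item[(i)] The dimension of $\vir$ is $0$, $1$, $2$, $3$ or $\infty$. Each
 value occurs for every $N\geq0$.
\item[(ii)] It is infinite if and only if $\vir\neq0$ and $\calA$ is generated
 by a polynomial $\lambda\in K[k]$. In this case
 \[
  \vir=\alpha(\lambda)F[\lambda]\,\der_\lambda
 \]
 for a monic polynomial $\alpha$ with coefficients in $\Complex$. If
 $\alpha=1$, then $\calP=\Delta(\lambda)$, the degree $M$ of $\lambda$ divides
 $N$, and $\der_0\calL=0$. Every monic $\alpha\neq1$ occurs for every
 $M\geq2$ and $N\geq0$.
\item[(iii)] It is three if and only if the solution is given by data of the
 following kind: $C=\emptyset$, the function $\lambda$ has at least one finite
 pole, all its finite poles are simple, $V_q=0$, and $\rho_q$ and $n_q$ do not
 depend on $q$. In this case $\vir\cong\mathfrak{sl}_2$ is spanned by
 $\der_\lambda$, $\lambda\der_\lambda$ and $\lambda^2\der_\lambda$.
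\end{enumerate}
\end{thm}

\begin{proof}
If $\dim\vir\geq2$, then $\calA\neq F$ by Proposition~\ref{prop:rational}.
Suppose that $\calA\neq F$ and $\vir\neq0$. If $\lambda$ has a finite pole,
Lemma~\ref{lem:field} gives $\dim\vir\leq3$, and equality requires all finite
poles to be simple. If $\lambda$ is a polynomial, $\vir$ is a non-zero
$F[\lambda]$-submodule of $F[\lambda]\der_\lambda$. This proves the list of
dimensions and the criterion in (ii).

Let $y^*$ and $C$ be as in the proof of Theorem~\ref{thm:main}. A Virasoro
constraint with vector field $\alpha(\lambda)\der_\lambda$ has the form
\[
 X=\alpha(\lambda)y^*+\gamma(\lambda),\qquad\gamma\in F(\lambda).
\]
Both $\Tr X$ and $\Tr y^*$ are polynomials in $\lambda$, hence so is $\gamma$.
Therefore $\alpha(\lambda)y^*$ is regular over all finite values of $\lambda$.

If $\lambda$ is a polynomial, this condition is also sufficient. So $\vir$ is
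generated by $\prod_{c\in C}(\lambda-c)^{\mu_c}\der_\lambda$, where
$\mu_c\geq1$ is the least integer making $(\lambda-c)^{\mu_c}y^*$ regular over
$c$. If the generator is $\der_\lambda$, then $C=\emptyset$ and there are no
marked points. Hence $\calP=\Delta(\lambda)$, $N=M\deg\Delta$ and
$\der_0\calL=\{\log\calP,\calL\}=0$.

Let $\dim\vir=3$. Taking $\alpha=1$ gives $C=\emptyset$, so $y=y^*$. Taking
$\alpha=\lambda^2$ gives $y=-\gamma(\lambda)/\lambda^2+O(\lambda^{-2})$ at
every finite pole $q$. So the polar part of $y\,d\lambda$ in
$\zeta_q=\lambda^{-1}$ is the same at all of them, and $V_q,\rho_q,n_q$ do not
depend on $q$. Subtracting $V_q(\lambda)$ from $S$ removes $V_q$, changes
$V_\infty$ and preserves \eqref{hodograph}. This proves necessity in (iii).

For the remaining assertions we start from hodograph data, and use the
following observation: {\em if $\lambda$ is unramified over $C$, then it
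generates $\calA$.} Otherwise $\lambda$ is a rational function over $F$, of
degree at least two, of a generator. Such a function has at least two critical
values, so $\lambda$ has a finite critical value in $F$. This value is not in
$C$, which contradicts Lemma~\ref{lem:crit}.

For data as in (iii), write $\theta$ for the common value of $\theta_q$. Then
$y=-\theta/\lambda+O(\lambda^{-2})$ at each finite pole. So $y$, $\lambda y$
and $\lambda^2y+\theta\lambda$ are polynomials, and $\dim\vir=3$ by
Lemma~\ref{lem:field}.

The examples below exist by Proposition~\ref{prop:exist}, with $\Delta=1$ and
generic $\lambda^0$. A single simple finite pole with $n_q=N$ gives dimension
three. Next take $C=\emptyset$ and two simple finite poles $q_1,q_2$, with
$V_{q_j}=b_jz$ and $n_{q_1}+n_{q_2}=N$. Then $y$ is a polynomial, and
$y=b_j-\theta_{q_j}/\lambda+O(\lambda^{-2})$ at $q_j$. For a polynomial
$\alpha$ of degree at most two, $\alpha\der_\lambda$ lies in $\vir$ exactly
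when
\[
 \alpha(\lambda)\bigl(b_1-b_2-(\theta_{q_1}-\theta_{q_2})\lambda^{-1}\bigr)
\]
is bounded at $\lambda=\infty$. The dimension is two if $b_1=b_2$ and
$\theta_{q_1}\neq\theta_{q_2}$, and one if $b_1\neq b_2$. In the latter case,
also mark the fibre over $0$ and give two of its points different residues.
Then $\alpha$ must still be constant, but no $y+\gamma(\lambda)$ is regular
over $0$. So $\vir=0$.

Finally let $M\geq2$ and $\alpha=\prod_{c\in C}(\lambda-c)^{\mu_c}\neq1$. Take
a polynomial $\lambda$ unramified over $C$. Give $dS$ a pole of order exactly
$\mu_c$ at one point over each $c$, and no pole at the others. Put $n_q=N$ at
one of these poles and $n_q=0$ elsewhere. For a polynomial $\tilde\alpha$, the
function $\tilde\alpha(\lambda)y+\gamma(\lambda)$ can be regular over $c$ only
if $\gamma$ is regular at $c$, because some point over $c$ is not a pole of
$y$. Hence $\tilde\alpha\der_\lambda\in\vir$ exactly when $\alpha$ divides
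$\tilde\alpha$.
\end{proof}

For $N=1$ the data in (iii) have a single finite pole $q$, and $\calP=k-q$.
The three constraints are then dispersionless analogues of those found in
\cite{ale:kp} for the Kontsevich--Penner model, which corresponds to $M=2$.

\section{Relation with the twistor construction}
\label{sec:twistor}

Twistor data of a solution are functions $f(k,x,s)$ and $g(k,x,s)$ with
$\{f,g\}=1$ and
\begin{equation}
 f(\calL,\calM,s)_{<0}=0,\qquad g(\calL,\calM,s)_{<0}=0.
\label{twistor}
\end{equation}
We regard them as Laurent series in $k^{-1}$. If $f=k^M$, the relation
$\{f,g\}=1$ forces $g$ to be linear in $x$. The following proposition
therefore covers the case asked for in \S5 of \cite{take}.

\begin{prop}
\label{prop:nogo}
A solution has twistor data of degree at most one in $x$ if and only if it is
algebraic with polynomial $\lambda$ and $C=\emptyset$. Then
$\der_0\calL=0$. If $f=k^M$, then moreover $\calP$ is a polynomial in
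$\calL^M$, so that $M$ divides $N$.
\end{prop}

\begin{proof}
Let $f=a_1x+b_1$ and $g=a_2x+b_2$. The relation $\{f,g\}=1$ gives
$a_1'a_2=a_1a_2'$. After a transformation in $SL_2(F)$ we may assume $a_1=0$,
and then $a_2=1/b_1'$. Since $b_1(\calL)$ is a polynomial in $k$, $\lambda$ is
a polynomial, and $b_1=Q(\varphi)$ for a polynomial $Q$. The second condition
in \eqref{twistor} says that $Q'(\lambda)^{-1}\der_\lambda\in\vir$. By
Lemma~\ref{lem:field}, $Q$ has degree one. Thus $\alpha=1$ in
Theorem~\ref{thm:algebra}(ii), and $C=\emptyset$. If $f=k^M$, then
$\varphi=z^M$.

Conversely, if $\lambda$ is a polynomial and $C=\emptyset$, then $y$ is a
polynomial. By \eqref{M}, the pair $(\lambda,y)$ is the value at
$(\calL,\calM)$ of a canonical pair linear in $x$.
\end{proof}

In particular, for $N=1$ such data exist only when $\lambda=k+\text{const}$,
that is, when $\calL$ has constant coefficients. The obstruction is not merely
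the normalisation $v_0=Ns$ mentioned in \cite{take}, since we allowed the term
of $g$ without $x$ to be an arbitrary series depending on $s$.

Theorem~\ref{thm:algebra}(ii) shows what should replace the canonical
relation. Every solution in that class satisfies \eqref{twistor} for
\begin{equation}
 f=\varphi(k),\qquad
 g=\alpha(\varphi(k))\Bigl(\frac{x}{\varphi'(k)}+\beta(k,s)\Bigr),\qquad
 \{f,g\}=\alpha(f),
\label{pair}
\end{equation}
with $\beta$ as in Step 1 of the proof of Theorem~\ref{thm:main}. Conversely,
suppose a solution satisfies \eqref{twistor} for a pair \eqref{pair} with
$\alpha\neq0$. Then it is algebraic by the same theorem. We make the simplest
case, $\alpha(f)=f$, explicit.

\begin{prop}
\label{prop:half}
Take the data
\[
 \varphi=z^M,\qquad C=\{0\},\qquad
 \lambda=\prod_j(k-q_j)^{e_j},\qquad V_{q_j}=0,
\]
where $\sum_je_j=M$, and write $\theta_j=\theta_{q_j}$. The corresponding
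algebraic solutions satisfy \eqref{twistor} for
\begin{equation}
 f=k^M,\qquad g=\frac1M\bigl(kx+kV_\infty'(k)+\rho-kh(k,s)\bigr).
\label{fg}
\end{equation}
Every $M$-reduced solution with $z\der_z\in\vir$ is of this form, with $M$
possibly replaced by one of its divisors.

Let $\Delta=1$ and $h=0$, and put
$\sum_i\tilde t_iz^i=\sum_{i\geq1}t_iz^i+V_\infty(z)$. Then the functions
$v_i=\der\log\tau/\der t_i$ satisfy, for all $n\geq0$,
\begin{equation}
 \sum_{i\geq1}i\tilde t_i\,v_{i+Mn}
 +\frac12\sum_{\substack{i+j=Mn\\ i,j\geq1}}v_iv_j
 =\frac{\delta_{n,0}}2
  \Bigl(M\sum_j\frac{\theta_j^2}{e_j}-\Bigl(\sum_j\theta_j\Bigr)^2\Bigr).
\label{virasoro}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{M}, $g(\calL,\calM,s)=\lambda y$. Since $dS$ has at most a simple
pole at $q_j$, the function $\lambda y$ is a polynomial, with value
$\theta_j/e_j$ at $q_j$.

Conversely, let the solution be $M$-reduced with $z\der_z\in\vir$. The
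generator $\lambda$ is a polynomial. By Lemma~\ref{lem:field}, $z\varphi'$ is
a polynomial in $\varphi$, necessarily of degree one, so $\varphi=z^{M'}$. As
$z^M\in\calA$, $M'$ divides $M$. Now $\lambda\der_\lambda\in\vir$, so
$\lambda y^*$ is a polynomial. Hence $C\subset\{0\}$, and $y\,d\lambda$ has at
most simple poles over $0$. If $C$ is empty, we mark the fibre over $0$ with
zero data.

For \eqref{virasoro}, apply the residue theorem to
\[
 \lambda^{n+1}y\,dS
 =\frac1M\,\calL^{Mn+1}\Bigl(\frac{dS}{d\calL}\Bigr)^2d\calL .
\]
Its finite residues add up to $\delta_{n,0}\sum_j\theta_j^2/e_j$. At infinity
we insert
\[
 \frac{dS}{d\calL}=\sum_ii\tilde t_i\calL^{i-1}
 +\Bigl(\sum_j\theta_j\Bigr)\calL^{-1}+\sum_iv_i\calL^{-i-1}.
\]
The term containing $v_{Mn}\sum_j\theta_j$ drops out for $n\geq1$, because
$\lambda^ndS$ has no finite pole and hence $v_{Mn}=0$.
\end{proof}

For example, take $M=2$, $N=1$, $V_\infty=0$, $\theta_1=s$ and $\theta_2=0$.
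Then $\lambda=k^2-q^2$ and $\calP=k-q$. At $t_2=\dots=t_\ell=0$ the hodograph
equation gives $q=s/x$, and \eqref{virasoro} gives
$\log\tau=\frac12s^2\log x$ up to a function of $s$. The constraints are of
the type satisfied by the generalised Br\'ezin--Gross--Witten model
\cite{ale:bgw}.

\section{Concluding remarks}

Virasoro constraints turn out to be rigid in the dispersionless limit. Two of
them force a hodograph solution, and four force a polynomial reduction
together with infinitely many further constraints. For a polynomial reduction,
the $s$-flow moves $\calL$ only by changing the residues of $dS$ over finitely
many fixed values of $\lambda$. This is why the lowest Virasoro generator is
lost as soon as $\calL$ depends on $s$.

Our results concern constraints of the form \eqref{X}. They do not cover
constraints containing $\der\log\tau/\der s$, constraints of higher degree in
$\calM$, or Virasoro algebras lying outside $W_{1+\infty}$ such as the one in
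\cite{ale:kp}. Solutions with $\calA=F$ and a single constraint are not
classified. We have also not considered whether every algebraic solution lifts
to the mKP hierarchy with dispersion while keeping its constraints.

\end{document}
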